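\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Degenerations of $G_2$-manifolds without calibrated vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compact manifold with holonomy $G_2$ can degenerate to an orbifold while the volumes of all its associative and coassociative submanifolds stay bounded below. These degenerations saturate none of the inequalities proposed by Halverson and Morrison as the $G_2$ analog of the K\"ahler cone.
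\end{abstract}

\tableofcontents

\section{Introduction}

When the K\"ahler class of a Calabi--Yau threefold reaches the boundary of the K\"ahler cone without loss of volume, the area of some holomorphic curve tends to zero. By the work of Wilson \cite{W}, that part of the boundary is locally cut out by finitely many curve classes. One would like a similar description for a compact $7$-manifold $M$ with holonomy $G_2$. Its $3$-form $\varphi$ and its $4$-form $\psi=*\varphi$ satisfy four kinds of inequalities \cite{HL,J2}:
\begin{enumerate}
\item[(I1)] $\int_M\alpha\wedge\alpha\wedge\varphi<0$ for every nonzero $\alpha\in H^2(M;\R)$;
\item[(I2)] $\int_M p_1(V)\wedge\varphi<0$ for every vector bundle $V$ that carries a non-flat $G_2$-instanton;
\item[(I3)] $\int_Z\varphi>0$ for every compact associative submanifold $Z$;
\item[(I4)] $\int_Z\psi>0$ for every compact coassociative submanifold $Z$.
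\end{enumerate}
Halverson and Morrison \cite[\S3]{HM} proposed that such inequalities characterize the boundary of the moduli space; we follow the formulation in \cite[\S1]{DPW}. In M-theory this would mean that every singular limit is signalled by a calibrated object whose volume or energy tends to zero. Dwivedi, Platt and Walpuski \cite{DPW} gave evidence for the proposal by constructing associatives which shrink in Joyce's generalized Kummer constructions. Gutwein \cite{G} did the same for coassociatives. The question left open is the following.

\bigskip

\textbf{Problem}: Let $\varphi_t$ be a family of structures with holonomy $G_2$ on $M$ which converges to a singular space without loss of volume. Must one of (I1)--(I4) become an equality in the limit? Must at least the smallest volume of a calibrated submanifold tend to zero?

\bigskip

We answer both questions in the negative. Our setting has an analog in the work of Leung, Wang and Zhu \cite{LWZ} on thin associatives between two nearby coassociative submanifolds. They showed that such an associative is governed by an object of lower dimension, namely a holomorphic curve for the almost complex structure defined by the vector separating the two boundaries. They controlled it by separating the modes across the thin direction from an equation on the base. In a Kummer construction the thin direction is the exceptional sphere of an Eguchi--Hanson space, and the separating vector is its period $t^2\lambda\in\R^3$. The object of lower dimension is a closed curve in a $3$-torus which runs in the direction $\lambda$. If $\lambda$ is irrational, a closed curve can be almost parallel to $\lambda$ only by being very long. We prove that for almost every $\lambda$ the length outweighs the smallness of the sphere.

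\begin{definition}
A unit vector $\lambda\in\R^3$ is \textbf{irrational} if $\lambda\times m\neq0$ for all nonzero $m\in\Z^3$. It is \textbf{Diophantine} if there are $c>0$ and $0<\tau<1$ such that
\[
|\lambda\times m|\geq c\,|m|^{-\tau}\qquad\text{for all nonzero }m\in\Z^3 .
\]
\end{definition}

Almost every $\lambda$ is Diophantine. Indeed the set $\{\lambda:|\lambda\times m|<|m|^{-3/4}\}$ has area $O(|m|^{-7/2})$, which is summable over $\Z^3\setminus\{0\}$.

Let $M$ be Joyce's first compact $G_2$-manifold \cite{J1}. It resolves a flat orbifold $O=T^7/\Gamma$ along twelve $3$-tori $L$. A choice of a unit vector $\lambda_L$ for each $L$ gives a family $\varphi_t$ with holonomy $G_2$, recalled in Section \ref{kummer}, whose metrics converge to $O$ as $t\to0$.

\begin{theorem}\label{intro}
The family $(M,\varphi_t)$ has the following properties.
\begin{enumerate}
\item (Theorem \ref{uniform}) If every $\lambda_L$ is Diophantine, then there is $v_0>0$ such that, for all small $t$, every compact associative or coassociative submanifold of $(M,\varphi_t)$ has volume at least $v_0$.
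\item (Theorem \ref{main}) If every $\lambda_L$ is irrational, then none of (I1)--(I4) is saturated. That is, fix a class or a bundle to which one of these inequalities applies along a sequence $t_n\to0$. Then the corresponding integral stays bounded away from zero along that sequence.
\end{enumerate}
\end{theorem}

Part 1 is uniform over all homology classes, and it allows immersed and singular calibrated cycles. In part 2 the bundle $V$ is arbitrary but fixed. We do not prove a lower bound for the instanton energy that is uniform in $V$.

Part 1 needs precise information about the metric. Joyce obtains $\varphi_t$ by correcting an explicit structure $\tilde\varphi_t$, and bounds the correction in $C^0$ by $Ct^{1/2}$. Platt \cite{P} improved this to $Ct^{5/2}$. To reach almost every $\lambda$ we need an exponent greater than $3$. We prove in Theorem \ref{sharp} that
\[
\|\varphi_t-\tilde\varphi_t\|_{C^0}\leq C_\eps\,t^{4-\eps}\qquad\text{for every }\eps>0 .
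\]
Up to $\eps$, this is the order of the gluing error itself.

Section \ref{review} recalls the calibrated objects and the Kummer construction, and explains the link with thin associatives. Section \ref{estimates} passes from $L^2$ estimates to pointwise estimates on the thin region, and then improves them using an equation on the base. Section \ref{proof} applies the result to calibrated cycles and to instantons, which proves Theorem \ref{intro}.

\section{Calibrated Geometry of the Kummer Construction}\label{review}

\subsection{Review of Calibrated Cycles and Instantons}

Let $\varphi$ be a torsion-free $G_2$-structure. An \textbf{associative cycle} is a nonzero closed integral $3$-current with compact support which is calibrated by $\varphi$. A \textbf{coassociative cycle} is defined in the same way using $\psi$. Compact immersed calibrated submanifolds are examples. For every vector $v$ we have \cite{HL}
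\begin{equation}\label{vanish}
\iota_v\psi=0\ \text{ on associative planes},\qquad
v^\flat\wedge\varphi=0\ \text{ on coassociative planes}.
\end{equation}

A metric connection $A$ on a Euclidean vector bundle $V$ is a \textbf{$G_2$-instanton} if its curvature $F$ satisfies $F\wedge\psi=0$. Such a connection is Yang--Mills. Let $\Pi$ be its Chern--Weil form for $p_1(V)$, a constant multiple of $\operatorname{tr}(F\wedge F)$. There is a universal constant $c_0>0$ such that
\begin{equation}\label{inst}
\int_M|F|^2=-c_0\int_M\Pi\wedge\varphi,\qquad |\Pi|\leq C|F|^2,\qquad \Pi\wedge\iota_v\psi=0 .
\end{equation}
To see the last identity, contract the vanishing $8$-form $\operatorname{tr}(F\wedge F)\wedge\psi$ with $v$ and use $F\wedge\psi=0$.

\subsection{Joyce's Manifold}\label{kummer}

We take the orbifold $O=T^7/\Gamma$ of \cite{J1}, \cite[\S12.2]{J2}, where $\Gamma\cong\Z_2^3$. We scale it so that $T^7=\R^7/\ell\Z^7$ with $\ell=100$. The facts we use are these.
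\begin{itemize}
\item $O$ is simply connected, and no nonzero constant $2$-form is $\Gamma$-invariant.
\item The singular set consists of twelve tori $L\cong\R^3/\ell\Z^3$. They have disjoint neighborhoods $L\times\{r<10\}\subset L\times\C^2/\{\pm1\}$, where $r$ is the radius in $\C^2$.
\item On these neighborhoods the flat structure is $\varphi_0=dx_{123}-\sum_i dx_i\wedge\omega_i^0$. Here $x_i$ are the coordinates on $L$, and $\omega^0_i=d\alpha_i$ is the flat hyperk\"ahler triple, with $\alpha_i=\frac12\iota_{r\partial_r}\omega_i^0$.
\end{itemize}

For a unit vector $\lambda\in\R^3$ and $t>0$, let $X=T^*S^2$ be the Eguchi--Hanson space whose triple $\omega_i$ has periods
\[
\int_S\omega_i=t^2\lambda_i
\]
on the zero section $S$. It is obtained from the case $t=1$ by scaling. The complement of $S$ is identified with $(\C^2\setminus0)/\{\pm1\}$, and on $r\geq t$ we have $\omega_i=\omega_i^0+d\sigma_i$ with $|\nabla^k\sigma_i|\leq C_kt^4r^{-3-k}$.

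Fix a smooth function $w$ on $X$, scaled from the case $t=1$, which equals $r$ where $r\geq t$ and lies in $[t/2,t]$ elsewhere. A ball of radius $cw$ has uniformly bounded geometry after rescaling by $w^{-1}$. The $L^2$ harmonic forms on $X$ are the multiples of one closed anti-self-dual $2$-form $\nu$ (see \cite{HHM,P}). We normalize it so that
\begin{equation}\label{nu}
\int_S\nu=t^2,\qquad |\nu|\leq Ct^4w^{-4},\qquad \int_{\{w\leq1\}}|\nu|^2\geq ct^4 .
\end{equation}

Below, $(i,j,k)$ in a sum over $i$ is a cyclic permutation of $(1,2,3)$. The product $L\times X$ carries the torsion-free \textbf{model structure}
\[
\varphi^{\rm mod}=dx_{123}-\sum_i dx_i\wedge\omega_i,\qquad
\psi^{\rm mod}=\tfrac12\omega_1\wedge\omega_1-\sum_i dx_j\wedge dx_k\wedge\omega_i .
\]
Write $U_a=U_a(L)=L\times\{w\leq a\}$. For $a\geq1$ let $\zeta_a$ be a fixed cutoff function of $w$, equal to $1$ for $w\leq a$ and to $0$ for $w\geq a+1$.

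The manifold $M$ is obtained by replacing $\C^2/\{\pm1\}$ with $X$ along each $L$, using the vector $\lambda=\lambda_L$. It is simply connected and $b^2(M)=12$. In the formulas for $\varphi^{\rm mod}$ and $\psi^{\rm mod}$, replace $\omega_i$ by $\omega_i^0+d(\zeta_8\sigma_i)$ on $w\geq8$. This gives closed forms $\tilde\varphi_t$ and $\tilde\psi_t$ on $M$. They equal the model on each $U_8$ and the flat structure outside the sets $U_9$.

In Section \ref{estimates} all norms and operators refer to the metric of $\tilde\varphi_t$. The \textbf{gluing error}
\[
e=\tilde\varphi_t-*\tilde\psi_t
\]
is supported where $8\leq w\leq9$, and is $O(t^4)$ in every $C^k$ norm. We use Joyce's existence theorem together with the equation by which it is proved.

\begin{theorem}[{Joyce \cite[Theorems 10.3.7, 11.6.1 and G2]{J2}}]\label{joyce}
For small $t$ there is a smooth exact $3$-form $\chi$ with $\|\chi\|_{C^0}\leq Ct^{1/2}$ such that $\varphi_t=\tilde\varphi_t+\chi$ is torsion-free and
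\begin{equation}\label{eq}
d^*\chi=d^*\big((1+f)e+Q(\chi)\big).
\end{equation}
Here $f$ is a constant multiple of $\langle\chi,\tilde\varphi_t\rangle$. In every $G_2$-frame of $\tilde\varphi_t$, the term $Q$ is given by one fixed smooth map defined near $0\in\Lambda^3(\R^7)^*$, with $Q(0)=0$ and $Q'(0)=0$.
\end{theorem}

Joyce writes $\chi=d\eta$ and states the equation with $(dd^*+d^*d)\eta$ on the left. Since the right side is coexact, this gives (\ref{eq}).

The metrics of $\varphi_t$ have holonomy $G_2$ and converge to $O$ in the Gromov--Hausdorff sense. In particular the family leaves every compact subset of the moduli space. From now on the vectors $\lambda_L$ are fixed, $t$ is small, and constants are independent of $t$.

\subsection{Relationship to Thin Associatives}

This subsection is motivation only. In the Gibbons--Hawking description, $X$ is a circle fibration over $\R^3$ with two fixed points. They are separated by a vector proportional to $t^2\lambda$, and $S$ lies over the segment joining them. Thus $L\times X$ contains two nearby copies of $L$, and a submanifold of the form $\gamma\times S$ is stretched between them. This is the analog of the thin instantons of \cite{LWZ}.

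For the model structure, $\gamma\times S$ is associative exactly when the curve $\gamma\subset L$ is parallel to $\lambda$. Similarly $\Sigma\times S$ is coassociative exactly when the surface $\Sigma\subset L$ is perpendicular to $\lambda$. The constructions in \cite{DPW,G} start from closed submanifolds of this kind.

Theorem 1(1) of \cite{LWZ} identifies the limit of a family of thin associatives, assuming that the limit exists in $C^1$. We need a version which has a rate and assumes no convergence. We obtain it by integrating (\ref{vanish}) against the parallel vector fields of $L$. Such integrated identities also underlie the gradient cycles of Donaldson and Scaduto \cite{DS}; see \cite{Li} for adiabatic limits in their setting.

\section{Elliptic Estimates on Thin 7-manifolds}\label{estimates}

On $U_8$ the metric is a product and $e=0$, so that
\begin{equation}\label{local}
d\chi=0,\qquad d^*\big(\chi-Q(\chi)\big)=0 .
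\end{equation}
The operators $\partial_{x_i}$ commute with $d$ and $d^*$ there. We write $\partial_x^k$ for derivatives of order $k$ in these directions. Only finitely many orders will be used, so $t$ can be taken small depending on $k$.

The plan resembles that of Section 3 of \cite{LWZ}. We start from an $L^2$ bound, turn it into a pointwise bound with a loss, and then treat the mode which is harmonic in the thin direction by an equation on the base. The special role of the form $\nu$ is also central in \cite{P}.

\subsection{The Model Fiber}

For a $2$-form $u$ on $X$ put $c(u)=t^{-2}\int_Su$, so that $c(\nu)=1$. For forms of other degrees put $c(u)=0$.

\begin{lemma}\label{fiber}
Let $0<\eps<1$. Every smooth compactly supported form $u$ on $X$ satisfies
\[
\sup_X\,w^{\eps}\,|u-c(u)\nu|\ \leq\ C_\eps\sup_X\big(w^{2+\eps}|\Delta_Xu|+w^{3+\eps}|\nabla\Delta_Xu|\big).
\]
\end{lemma}

\begin{proof}
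The statement is scale invariant, so let $t=1$. A homogeneous harmonic function on $\R^4\setminus0$ has an integer degree which is $\geq0$ or $\leq-2$. By the weighted theory of \cite{LM} (see also \cite[\S8.3]{J2}), the operator
\[
\Delta_X:C^{2,1/2}_{-\eps}\longrightarrow C^{0,1/2}_{-\eps-2}
\]
on forms is therefore Fredholm. Here the subscript is the order of growth in $w$. Moreover an element of its kernel is $r^{-2}$ times a constant form at infinity, up to terms of faster decay.

This decay allows integration by parts, so an element of the kernel is closed and coclosed. The same then holds for its leading term on $\R^4\setminus0$. A nonzero constant form multiplied by $r^{-2}$ is never both closed and coclosed. Hence the leading term vanishes, the form lies in $L^2$, and it is a multiple of $\nu$.

Thus $\Delta_X$ is injective with closed range on the closed subspace $\{c=0\}$, and so it is bounded below there. Apply this to $u-c(u)\nu$.
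\end{proof}

\subsection{$L^2$ Estimates}

\begin{lemma}\label{L2}
We have $\|\chi\|_{L^2(M)}\leq Ct^4$ and $\|\partial_x^k\chi\|_{L^2(U_7)}\leq C_kt^4$.
\end{lemma}

\begin{proof}
Since $\chi$ is exact, (\ref{eq}) says that $\chi$ is the orthogonal projection of $(1+f)e+Q(\chi)$ onto the exact forms. Therefore
\[
\|\chi\|_{L^2}\leq Ct^4+Ct^{1/2}\|\chi\|_{L^2},
\]
which gives the first bound.

Let $\zeta$ be a cutoff function of $w$ supported in $U_8$. Let $\partial^I=\partial_{x_i}\partial^{I'}$ be a derivative of order $k\geq1$ along $L$. By Cartan's formula,
\[
\partial^I\chi=d\beta,\qquad \beta=\iota_{\partial_{x_i}}\partial^{I'}\chi .
\]
The form $\partial^I(\chi-Q(\chi))$ is coclosed. Pairing it with $d(\zeta^2\beta)$ gives
\begin{equation}\label{cacc}
\int\zeta^2|\partial^I\chi|^2=\int\zeta^2\langle\partial^IQ(\chi),\partial^I\chi\rangle
-2\int\zeta\,\langle\partial^I(\chi-Q(\chi)),d\zeta\wedge\beta\rangle .
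\end{equation}

For fixed $y\in X$, the form $\chi(\cdot,y)$ is a function on the torus $L$ with values in a fixed vector space. Expand $\partial^IQ(\chi)$ by the chain rule. The Gagliardo--Nirenberg inequalities on $L$, together with $Q'(0)=0$, give
\[
\|\partial_x^kQ(\chi)(\cdot,y)\|_{L^2(L)}\leq C_k\|\chi\|_{C^0}\,\|\partial_x^k\chi(\cdot,y)\|_{L^2(L)} .
\]
Since $\zeta$ depends only on $y$, it follows that
\[
\|\zeta\,\partial_x^kQ(\chi)\|_{L^2}\leq C_kt^{1/2}\|\zeta\,\partial_x^k\chi\|_{L^2}.
\]
Sum (\ref{cacc}) over $|I|=k$ and absorb the first term on the right. We obtain
\[
\|\zeta\,\partial_x^k\chi\|_{L^2}\leq C_k\big\||d\zeta|\,\partial_x^{k-1}\chi\big\|_{L^2}.
\]
The lemma follows by induction, using nested cutoffs between $U_8$ and $U_7$.
\end{proof}

\subsection{Pointwise Estimates}

\begin{lemma}\label{pointwise}
On each $U_6$ we have
\begin{equation}\label{rough}
|\nabla^j\partial_x^k\chi|\leq C_{j,k}\,t^4w^{-2-j},\qquad
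|\nabla^j\partial_x^kQ(\chi)|\leq C_{j,k}\,t^8w^{-4-j}.
\end{equation}
Outside the sets $U_5$ we have $|\nabla^j\chi|\leq C_jt^4$.
\end{lemma}

\begin{proof}
Lemma \ref{L2} and the Sobolev embedding on $L$ give
\[
\sup_{x\in L}\int_{\{x\}\times\{w\leq7\}}|\partial_x^k\chi|^2\leq C_kt^8 .
\]
Let $B\subset U_7$ be a ball of radius $cw$, where $w$ is evaluated at its center. Its projection to $L$ has volume at most $Cw^3$, while $B$ has volume comparable to $w^7$. So the mean of $|\partial^k_x\chi|^2$ over $B$ is at most $C_kt^8w^{-4}$.

Rescale $B$ to unit size, and rescale $3$-forms so that their pointwise norms do not change. Equation (\ref{local}) becomes
\[
(d+d^*)\chi=a(\chi)\nabla\chi,\qquad |a(\chi)|\leq C|\chi|\leq Ct^{1/2},
\]
where $a$ is a fixed smooth function. This is a small perturbation of an elliptic system on a ball of bounded geometry. The interior $L^p$ estimates, followed by the Schauder estimates, bound all derivatives of $\chi$ on a smaller ball by the $L^2$ norm of $\chi$. This proves the first bound in (\ref{rough}) for $k=0$.

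For $|I|=k\geq1$, the form $u=\partial^I\chi$ solves the linear elliptic system
\[
du=0,\qquad d^*\big(u-Q'(\chi)u\big)=d^*R .
\]
Each term of $R$ contains at least two factors $\partial^J\chi$ with $1\leq|J|<k$. By induction, all rescaled derivatives of $R$ are bounded by $C(t^4w^{-2})^2\leq Ct^4w^{-2}$. The Schauder estimates now give the first bound for $u$. We shrink the domain slightly at each step. The second bound in (\ref{rough}) follows from the first by the chain rule, since $Q$ vanishes to second order.

Outside the sets $U_4$ the geometry is uniformly bounded at unit scale. The same interior estimates, applied to (\ref{eq}) with $e=O(t^4)$, give the last assertion.
\end{proof}

In particular $\varphi_t\to\varphi_0$ smoothly on compact subsets of the regular part of $O$. On the exceptional spheres, however, (\ref{rough}) only gives $|\chi|\leq Ct^2$. We now show that this loss is carried by a single mode, and that the mode is in fact small.

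\subsection{The Equation on the Base}

\begin{theorem}\label{sharp}
For every $\eps>0$ we have $\|\varphi_t-\tilde\varphi_t\|_{C^0(M)}\leq C_\eps t^{4-\eps}$.
\end{theorem}

\begin{proof}
We may assume $\eps<1$. By Lemma \ref{pointwise} it suffices to work on one $U_5$. Write $\chi=\sum_Idx_I\wedge\chi_I$, where each $\chi_I(x)$ is a form on the fiber. Define a $1$-form on $L$ by
\[
b=\sum_{i=1}^3c(\chi_i)\,dx_i .
\]
Up to sign, $t^2b$ is the fiber integral of $\chi$ over $S$. Since $\chi$ is exact, \emph{$b$ is exact}.

\emph{Step 1: the modes across the fiber.} By (\ref{local}) we have $\Delta\chi=dd^*Q(\chi)$. On the product, $\Delta=\Delta_X-\sum_i\partial_{x_i}^2$. Hence (\ref{rough}) gives, for $j=0,1$,
\[
|\nabla^j\Delta_X\partial_x^k\chi_I|\leq C\big(t^4w^{-2-j}+t^8w^{-6-j}\big)\leq Ct^4w^{-2-j}.
\]
Apply Lemma \ref{fiber} to $\zeta_5\,\partial_x^k\chi_I(x)$ for each $x\in L$. The terms involving derivatives of $\zeta_5$ are $O(t^4)$ by (\ref{rough}). We obtain
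\begin{equation}\label{modes}
\big|\partial_x^k(\chi-b\wedge\nu)\big|\leq C_{k,\eps}\,t^4w^{-\eps}\qquad\text{on }U_5 .
\end{equation}

\emph{Step 2: the remaining mode.} Let $h\in C^\infty(L)$. Pair the coclosed form $\chi-Q(\chi)$ with $d(h\zeta_4\nu)$:
\[
\int_{U_5}\big\langle\chi-Q(\chi),\ \zeta_4\,dh\wedge\nu+h\,d\zeta_4\wedge\nu\big\rangle=0 .
\]
Integrating first over the fibers, we can write this as
\begin{equation}\label{base}
\int_L\big(\langle Nb+b',dh\rangle+h'h\big)=0,\qquad N=\int_X\zeta_4|\nu|^2\geq ct^4 .
\end{equation}
Here the $1$-form $b'$ comes from pairing $\chi-b\wedge\nu-Q(\chi)$ with $\zeta_4\,dx_i\wedge\nu$. The function $h'$ comes from pairing $\chi-Q(\chi)$ with $d\zeta_4\wedge\nu$. By (\ref{nu}), (\ref{rough}) and (\ref{modes}),
\[
|\partial_x^kb'|\leq C\int_{\{w\leq5\}}\big(t^4w^{-\eps}+t^8w^{-4}\big)\,t^4w^{-4}\leq Ct^{8-\eps},
\qquad |\partial_x^kh'|\leq Ct^8 .
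\]
Since $h$ is arbitrary, (\ref{base}) says that $N\,d^*b=-d^*b'-h'$. Therefore
\[
\|d^*b\|_{C^1(L)}\leq Ct^{4-\eps}.
\]
As $b$ is exact, the Schauder estimate on the fixed torus $L$ gives $|b|\leq Ct^{4-\eps}$.

Finally $|\nu|\leq C$ and $w\geq t/2$, so (\ref{modes}) gives $|\chi|\leq Ct^{4-\eps}$ on $U_5$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Fix $0<\eps<1$ and put $\delta=t^{4-\eps}$. Write $\psi_t$ for the $4$-form of $\varphi_t$. By Theorem \ref{sharp},
\begin{equation}\label{close}
|\varphi_t-\varphi^{\rm mod}|+|\psi_t-\psi^{\rm mod}|\leq C\delta\qquad\text{on each }U_8 .
\end{equation}
From now on volumes and energies refer to the metric of $\varphi_t$.

\subsection{Cohomology of the Resolution}

Since $S\cdot S=-2$, integration over $S$ identifies both $H^2_c(X;\R)$ and $H^2(X;\R)$ with $\R$. Let $\varpi$ be a closed $2$-form on $X$, supported in $\{w\leq1\}$, with $\int_S\varpi=1$. Then $-2\varpi$ is Poincar\'e dual to $S$, and $\int_X\varpi\wedge\varpi=-\frac12$.

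We regard $\varpi$ as a form $\varpi_L$ on $M$ supported near $L$. For $\alpha=\sum_La_L[\varpi_L]$ we get
\begin{equation}\label{square}
\int_M\alpha\wedge\alpha\wedge\varphi_t=-\frac{\ell^3}{2}\sum_La_L^2 .
\end{equation}
Thus the twelve classes $[\varpi_L]$ are independent, and they form a basis of $H^2(M;\R)$.

Let $\hat\omega_i$ equal $\omega_i$ on $w\leq3$ and $d(\zeta_3(\alpha_i+\sigma_i))$ on $w\geq3$. These forms are closed, uniformly bounded, and supported in $w\leq4$. In compactly supported cohomology,
\begin{equation}\label{hat}
[\hat\omega_i]=t^2\lambda_i[\varpi].
\end{equation}
Consider the closed form $\tilde\varphi_t+\sum_L\sum_idx_i\wedge\hat\omega_i$. It equals $dx_{123}$ on $U_3$. On $3\leq w<10$ it equals
\[
dx_{123}-\sum_idx_i\wedge d\big((1-\zeta_3)\alpha_i+(\zeta_8-\zeta_3)\sigma_i\big).
\]
Only the terms with $\sigma_i$ depend on $t$, and these are exact on $M$. So its class $\kappa\in H^3(M;\R)$ is independent of $t$, and
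\begin{equation}\label{period}
[\varphi_t]=\kappa-t^2\sum_L[\lambda_L^\flat\wedge\varpi_L].
\end{equation}

For an integral $3$-cycle or $4$-cycle $Z$, and for a vector bundle $V$, define vectors $m_L\in\R^3$ with components
\[
\int_Zdx_i\wedge\varpi_L,\qquad \int_Zdx_j\wedge dx_k\wedge\varpi_L,\qquad \int_Mp_1(V)\wedge dx_i\wedge\varpi_L
\]
respectively. They depend only on the homology class of $Z$, or on $V$. They lie in $\Z^3$, because $dx_i/\ell$ and $2\varpi$ are integral classes and $\ell$ is even.

\subsection{Calibrated Cycles of Small Volume}

The next proposition is our quantitative form of the principle that a thin calibrated cycle follows the separating vector.

\begin{proposition}\label{thin}
There are $v_0>0$ and $C$ with the following property for all small $t$. If $Z$ is an associative or coassociative cycle in $(M,\varphi_t)$ with $\Vol(Z)<v_0$, then for some $L$ the vector $m=m_L(Z)$ is nonzero and satisfies
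\[
|\lambda_L\times m|\leq C\delta\,|m|,\qquad \Vol(Z)\geq\tfrac13\,t^2|m| .
\]
\end{proposition}

\begin{proof}
Outside the sets $U_1$ the metrics have uniformly bounded geometry, by Lemma \ref{pointwise}. A calibrated cycle is stationary and has density at least one on its support. By the monotonicity formula, if $v_0$ is small then $Z$ is supported in the union of the sets $U_3$. Choose $L$ such that the part of $Z$ in $U_3(L)$ is nonzero. This part is again a calibrated cycle, has the same vector $m_L$, and has no larger volume. We replace $Z$ by it and write $\lambda=\lambda_L$. Note that $U_3$ retracts onto $L\times S$, and that $\omega_i$ is cohomologous to $t^2\lambda_i\varpi$ on $U_3$.

Suppose that $Z$ is associative. The integral $\int_Zdx_{123}$ lies in $\ell^3\Z$ and is at most $2\Vol(Z)$ in absolute value. So it vanishes if $v_0$ is small. For a constant vector $v$ tangent to $L$, the form
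\[
\iota_v\psi^{\rm mod}=-\sum_i(v_j\,dx_k-v_k\,dx_j)\wedge\omega_i
\]
is closed. We find
\[
\int_Z\varphi^{\rm mod}=-t^2\langle\lambda,m\rangle,\qquad
\int_Z\iota_v\psi^{\rm mod}=-t^2\langle v,m\times\lambda\rangle .
\]

Suppose instead that $Z$ is coassociative. The form $\omega_1\wedge\omega_1$ is exact on $U_3$, and $v^\flat\wedge\varphi^{\rm mod}$ is closed. We find
\[
\int_Z\psi^{\rm mod}=-t^2\langle\lambda,m\rangle,\qquad
\int_Zv^\flat\wedge\varphi^{\rm mod}=-t^2\langle v,\lambda\times m\rangle .
\]

In both cases replace the model forms by $\varphi_t$ and $\psi_t$. The first integral becomes $\Vol(Z)$, and the second becomes zero by (\ref{vanish}). By (\ref{close}), for unit $v$ each integral changes by at most $C\delta\Vol(Z)$. Therefore
\[
\big|\Vol(Z)+t^2\langle\lambda,m\rangle\big|\leq C\delta\Vol(Z),\qquad
t^2|\lambda\times m|\leq C\delta\Vol(Z).
\]
For small $t$ the first inequality gives $\frac12\Vol(Z)\leq t^2|\langle\lambda,m\rangle|\leq2\Vol(Z)$. In particular $m\neq0$ and $\Vol(Z)\leq2t^2|m|$. The second inequality then gives $|\lambda\times m|\leq2C\delta|m|$. It also gives
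\[
t^2|m|\leq t^2|\langle\lambda,m\rangle|+t^2|\lambda\times m|\leq3\Vol(Z),
\]
which completes the proof.
\end{proof}

\begin{theorem}\label{uniform}
Suppose that every $\lambda_L$ is Diophantine. Then, for all small $t$, every associative or coassociative cycle in $(M,\varphi_t)$ has volume at least $v_0$.
\end{theorem}

\begin{proof}
Choose $c>0$ and $\tau<1$ which work for all twelve vectors. Choose $\eps$ so small that
\[
s:=\frac{4-\eps}{1+\tau}>2 .
\]
Suppose that $\Vol(Z)<v_0$, and let $m$ be given by Proposition \ref{thin}. Then
\[
c\,|m|^{-\tau}\leq|\lambda_L\times m|\leq Ct^{4-\eps}|m|,
\]
so $|m|\geq c't^{-s}$. Hence $\Vol(Z)\geq\frac13c't^{2-s}$. This exceeds $v_0$ when $t$ is small, a contradiction.
\end{proof}

\subsection{Instantons of Small Energy}

An instanton of small energy need not be supported near the singular set. We first show that only a negligible fraction of its energy lies away from it. Let $O^\circ$ be the regular part of $O$. Each compact subset of $O^\circ$ is a subset of $M$ for small $t$.

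\begin{lemma}\label{tail}
Let $t_n\to0$. Let $A_n$ be non-flat $G_2$-instantons for $\varphi_{t_n}$ on a fixed bundle $V$, with energies $E_n=\int_M|F_n|^2\leq Ct_n^2$. Then, along a subsequence,
\[
E_n^{-1}\int_K|F_n|^2\longrightarrow0\qquad\text{for every compact }K\subset O^\circ .
\]
\end{lemma}

\begin{proof}
The metrics converge smoothly on compact subsets of $O^\circ$, and $E_n\to0$. By the $\eps$-regularity theorem for Yang--Mills connections \cite{N}, $F_n\to0$ uniformly on these subsets. By Uhlenbeck's compactness theorem \cite{U} and elliptic regularity, a subsequence converges modulo gauge, smoothly on compact subsets, to a flat connection $A_\infty$ over $O^\circ$.

\emph{Step 1: $A_\infty$ is trivial.} Fix $L$. For $x\in L$ and $p\in S^2$, let $D_{x,p}$ be the disk $\{x\}\times(T_p^*S^2\cap\{w\leq3\})$. Its boundary is the image of a great circle arc joining antipodal points of $S^3$. It generates the fundamental group of the link $S^3/\{\pm1\}$.

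The projection from $X$ to the unit sphere $S^2$ has Jacobian at most $Cw^{-2}$. The coarea formula and the Cauchy--Schwarz inequality give
\[
\int_{L\times S^2}\Big(\int_{D_{x,p}}|F_n|\Big)\,dx\,dp\leq C\int_{U_3}|F_n|\,w^{-2}
\leq CE_n^{1/2}\big(\log(1/t_n)\big)^{1/2}\longrightarrow0 .
\]
So there are points $(x_n,p_n)$ for which the inner integral tends to zero. We may assume that they converge. The holonomy around the boundary of a disk $D$ differs from the identity by at most $C\int_D|F|$. Hence $A_\infty$ has trivial holonomy around the generator of the link of $L$.

Since $O$ is simply connected, van Kampen's theorem shows that these twelve loops normally generate $\pi_1(O^\circ)$. Thus $A_\infty$ is the trivial connection.

\emph{Step 2: the normalized curvature tends to zero.} The forms $G_n=E_n^{-1/2}F_n$ have $L^2$ norm one and satisfy
\[
d_{A_n}G_n=0,\qquad d_{A_n}^*G_n=0 .
\]
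By interior elliptic estimates, a subsequence converges smoothly on compact subsets of $O^\circ$. By Step 1 the limit $G$ is a matrix of ordinary $2$-forms which are closed, coclosed and square integrable.

Lift $G$ to the complement of the fixed tori in $T^7$. These tori have codimension four. So there are functions $\xi_\rho$, vanishing within distance $\rho$ of them and equal to $1$ beyond distance $2\rho$, with $\|d\xi_\rho\|_{L^2}\leq C\rho$. Multiplying test forms by $\xi_\rho$ and letting $\rho\to0$ shows that $G$ is weakly closed and coclosed on all of $T^7$. Its entries are therefore constant $2$-forms. They are $\Gamma$-invariant, so $G=0$.
\end{proof}

\begin{proposition}\label{bundle}
Suppose that every $\lambda_L$ is irrational. Let $V$ be a bundle which carries a non-flat $G_2$-instanton for each $\varphi_{t_n}$, where $t_n\to0$. Then
\[
\lim_{n\to\infty}\int_Mp_1(V)\wedge\varphi_{t_n}<0 .
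\]
\end{proposition}

\begin{proof}
Write $m_L=m_L(V)$. By (\ref{period}),
\[
\int_Mp_1(V)\wedge\varphi_t=\int_Mp_1(V)\wedge\kappa-t^2\sum_L\langle\lambda_L,m_L\rangle .
\]
So the limit exists, and it is at most zero by (\ref{inst}). Suppose that it is zero. Then the instantons have energy
\begin{equation}\label{energy}
0<E_n=c_0\,t_n^2\sum_L\langle\lambda_L,m_L\rangle ,
\end{equation}
and Lemma \ref{tail} applies. We pass to the subsequence which it provides.

Fix $L$ and a constant unit vector $v$ tangent to $L$, and put
\[
\Xi=-\sum_i(v_j\,dx_k-v_k\,dx_j)\wedge\hat\omega_i .
\]
This is a uniformly bounded closed $3$-form on $M$. It is supported in $U_4$ and equals $\iota_v\psi^{\rm mod}$ on $U_3$. Let $\Pi_n$ be the Chern--Weil form of the $n$th instanton. By (\ref{hat}),
\[
\int_M\Pi_n\wedge\Xi=-t_n^2\langle v,m_L\times\lambda_L\rangle .
\]
On the other hand $\Pi_n\wedge\iota_v\psi_{t_n}=0$ by (\ref{inst}). Using (\ref{close}) on $U_3$ and Lemma \ref{tail} on the remaining shell, we get
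\[
\Big|\int_M\Pi_n\wedge\Xi\Big|\leq Ct_n^{4-\eps}E_n+C\int_{U_4\setminus U_3}|F_n|^2=o(t_n^2).
\]
Since $v$ is arbitrary and $m_L$ does not depend on $n$, it follows that $m_L\times\lambda_L=0$. As $\lambda_L$ is irrational and $m_L\in\Z^3$, we have $m_L=0$. This holds for every $L$, which contradicts (\ref{energy}).
\end{proof}

\subsection{The Boundary of the Moduli Space}

We can now treat all four inequalities together.

\begin{theorem}\label{main}
Suppose that every $\lambda_L$ is irrational, and let $t_n\to0$.
\begin{enumerate}
\item For nonzero $\alpha\in H^2(M;\R)$, the integral $\int_M\alpha\wedge\alpha\wedge\varphi_{t_n}$ is a negative constant.
\item If a bundle $V$ carries a non-flat $G_2$-instanton for each $\varphi_{t_n}$, then $\int_Mp_1(V)\wedge\varphi_{t_n}$ has a negative limit.
\item If a class in $H_3(M;\Z)$ contains an associative cycle for each $\varphi_{t_n}$, then its periods for $\varphi_{t_n}$ have a positive lower bound.
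\item If a class in $H_4(M;\Z)$ contains a coassociative cycle for each $\varphi_{t_n}$, then its periods for $\psi_{t_n}$ have a positive lower bound.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is (\ref{square}), and the second is Proposition \ref{bundle}. In the last two the period is the volume of the cycle, so it is positive for each $n$. Suppose that it is less than $v_0$ for infinitely many $n$. The vectors $m_L$ depend only on the class. By Proposition \ref{thin}, there is one $L$ for which $m_L\neq0$ and
\[
|\lambda_L\times m_L|\leq Ct_n^{4-\eps}|m_L|
\]
for infinitely many $n$. Then $\lambda_L\times m_L=0$, which is impossible since $\lambda_L$ is irrational.
\end{proof}

Theorems \ref{uniform} and \ref{main} together prove Theorem \ref{intro}.

\bigskip

We close with three comments. First, there is no conflict with \cite{DPW,G}. The shrinking submanifolds found there require rational directions, and these form a dense set of measure zero. Our results show that the existence of a calibrated vanishing cycle depends on the direction from which the orbifold is approached.

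Second, Theorems \ref{sharp} and \ref{uniform} use only the product form of the singular neighborhoods. Their proofs apply to any flat $G_2$-orbifold whose singular set consists of disjoint tori with neighborhoods in $T^3\times\C^2/\{\pm1\}$. The Diophantine condition is then imposed with respect to the lattice of each torus and its dual.

Third, we have not excluded instantons on \emph{varying} bundles $V_n$ whose energies tend to zero. Treating them by our method would require a rate in Lemma \ref{tail}, valid for all small energies and all ranks.

\end{document}
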